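\documentclass[preprint,amsmath,amssymb]{revtex4}

\def\be{\begin{eqnarray}}
\def\en{\end{eqnarray}}
\def\non{\nonumber}
\def\B{{\cal B}}
\def\A{{\cal A}}
\def\ov{\overline}
\def\ep{\epsilon}
\def\sla#1{#1\!\!\!/}

\begin{document}

\title{Threshold Peak and Angular Asymmetry of Radiative Baryonic $B$ Decays in the Heavy Quark Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay $\ov B\to\B_1\ov\B_2\gamma$ is studied in the heavy quark limit of QCD, without pole dominance or an ansatz for form factors. Assuming the expansion by regions, one scaling law is derived for the whole Dalitz plot, to all orders in $\alpha_s$ and up to logarithms. The spectrum in the squared pair mass $t$ falls as $1/t^2$ up to $t\sim m_B\Lambda_{\rm QCD}$ and as $1/t^6$ beyond. In this tail the antibaryon follows the photon and the baryon is left-handed. The forward amplitude is calculated in closed form at order $\alpha_s^3$, which shows that these powers are attained.
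\end{abstract}

\maketitle

\section{Introduction}

Baryon pairs produced in three-body $B$ decays usually have an invariant mass close to its minimum. Hou and Soni \cite{HS} anticipated this in 2001, and it was already visible in the first charmless mode to be observed \cite{Belle02}. Radiative decays are the simplest place to ask why it happens, since the electromagnetic penguin creates the pair through a single local current.

\subsection{Experimental status}

For the mode $B^-\to\Lambda\bar p\gamma$ Belle has measured \cite{Belle07}
\be \label{data}
{\rm Br}=(2.45^{+0.44}_{-0.38}\pm0.22)\times10^{-6},\qquad A=0.29\pm0.14\pm0.03 .
\en
About four fifths of the rate lies below a pair mass of 2.4 GeV. The quantity $A$, measured below 2.8 GeV, is the forward-backward asymmetry in the angle $\theta$ between the antibaryon and the photon in the pair rest frame.

\subsection{Theoretical progress}

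Apart from qualitative pictures \cite{HS,Rosner,Suzuki}, two descriptions are in use. The first is the pole model. Cheng \cite{Cheng} traced the threshold effect to pole propagators and predicted ${\rm Br}(B^-\to\Lambda\bar p\gamma)\sim1.2\times10^{-6}$ from the $\Lambda_b$ pole \cite{CY02}. Cheng and Yang \cite{CY06} later added the $K^*$ pole. In their model it produces the peak, while the $\Lambda_b$ pole produces the asymmetry.

The second description counts three hard gluons and takes the $\ov B\to\B_1\ov\B_2$ form factors to be constants divided by $t^3$, where $t=(p_1+p_2)^2$ \cite{CHT,GH}. It remains the standard parametrization \cite{Review}. The dependence on the second Dalitz variable is left out because it is not known \cite{CCGH}, although the data require it \cite{CY06}.

Heavy quark expansions are available for related processes: $B\to\pi,K^*$ \cite{BF}, $\Lambda_b\to\Lambda$ \cite{Wang}, and separate kinematic regions of decays to two or three mesons \cite{GP,KMV,BFD}. In this paper we extend the operator counting of \cite{BF,Wang} to baryon pairs and obtain the dependence on both Dalitz variables:
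\be \label{law}
{d^2\Gamma\over dt\,dE_2}\;\lesssim\;\Gamma_0\,{\mu^9\over E_2^2\,t^3\,(t+m_B\mu)^2}\,.
\en
Here $E_2$ is the antibaryon energy in the $B$ rest frame, $\Gamma_0=\Gamma(b\to s\gamma)$, and $\mu$ is the hadronic scale, which includes the baryon masses. The signs $\lesssim$ and $\sim$ disregard constants, powers of $\alpha_s$ and logarithms.

Equation (\ref{law}) is derived in Sec.~II. In Sec.~III we calculate the forward amplitude and find that it saturates the bound. To our knowledge neither result has appeared before. Both are asymptotic, and they do not predict the branching ratio at the physical $b$ mass. Their consequences and limitations are collected in Sec.~IV.

\section{3-Body decays in the heavy quark limit}

We keep the electromagnetic penguin operator $O_7$, take spin-${1\over2}$ baryons, and require the photon energy to be a finite fraction of $m_B$. Let $\A$ be the decay amplitude divided by the root mean square, over the $b$ spin, of the Born amplitude for $b\to s\gamma$. Then
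\be
d\Gamma&=&\Gamma_0\sum_{\rm spins}|\A|^2\,{dt\,dE_2\over8\pi^2m_B}\,, \label{rate}\\
E_2&=&{(m_B^2+t)E_2^*-(m_B^2-t)\,p^*\cos\theta\over2m_B\sqrt t}\,, \label{E2}
\en
where stars refer to the pair rest frame. At fixed $t$, the energy $E_2$ runs from
\be \label{Emin}
E_{\rm min}\sim{t\over m_B}+{\mu^2m_B\over t}\sim{(t+m_B\mu)^2\over m_B\,t}
\en
to a value of order $m_B$.

We make the working assumptions of soft-collinear effective theory \cite{SCET,BF}. At each order in $\alpha_s$ the amplitude is given by its expansion by regions \cite{BS}, with the hard, hard-collinear, collinear and soft modes defined by the external momenta. If several ratios of scales are small, the expansion is made in all of them together, as specified in Sec.~II\,C. Matrix elements of fields of virtuality $\mu^2$ have the size implied by dimension and boost invariance. These assumptions are not theorems of QCD, and our all-order statements are conditional on them. We do not assume that convolution integrals converge, since regulated end-point divergences only produce logarithms.

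\subsection{Counting rule}

Suppose the hadrons form a soft group and one or more jets of energy $Q\gg\mu$. For a jet along $n=(1,0,0,1)$ put $\bar n=(1,0,0,-1)$, $l^+=\bar n\cdot l$ and $l^-=n\cdot l$. The hard vertex emits into this jet an operator of dimension $d$ and boost weight $j$. Its twist $\tau=d-j$ is at least the number of its fields.

Lines with a collinear $l^+$ and a soft $l^-$ have virtuality $Q\mu$ and are integrated out. Their propagators are expanded in everything except $l^+$ and $l^-$. The only denominators left are therefore integer powers of collinear $\partial^+$ and soft $\partial^-$. After the equations of motion are used, the resulting operator consists of the objects in Table~\ref{tab:blocks} and of Wilson lines, which carry no dimension, weight or power of $\mu$.

\begin{table}[h]
\caption{Building blocks of a jet operator. The retained component of a soft quark field is that of a particle moving along $\bar n$.}\label{tab:blocks}
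\begin{ruledtabular}
\begin{tabular}{lcccc}
Object & Number & Dimension & Weight & Size\\ \hline
collinear quark field & $N_c$ & $3/2$ & $1/2$ & $\mu\sqrt Q$\\
soft quark field & $N_s$ & $3/2$ & $-1/2$ & $\mu^{3/2}$\\
$A_\perp$, $\partial_\perp$ or light quark mass & $N_\perp$ & $1$ & $0$ & $\mu$\\
collinear $1/\partial^+$ & $a$ & $-1$ & $-1$ & $1/Q$\\
soft $1/\partial^-$ & $b$ & $-1$ & $1$ & $1/\mu$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Matching dimension and weight gives
\be
{3\over2}(N_c+N_s)+N_\perp-a-b=d,\qquad {1\over2}(N_c-N_s)-a+b=j .
\en
The difference of these equations is $2b=N_c+2N_s+N_\perp-\tau$. Hence $N_c+N_\perp+\tau$ is even, and the jet carries the following power of $\mu$:
\be
N_c+{3\over2}N_s+N_\perp-b={1\over2}(N_c+N_s+N_\perp+\tau).
\en

In addition, $N_h$ soft light-quark fields may be attached directly to the hard vertex, at a cost of $\mu^{3/2}$ each. Further soft gluons or derivatives cost integer powers of $\mu$. The heavy quark field and the $B$ state together give $\mu^0$, and each baryon state gives $1/\mu$. Since $\A$ has dimension $-1$, we obtain
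\be \label{count}
\mu^2|\A|^2\lesssim\Big({\mu\over Q}\Big)^{D-2},\qquad
D=\sum_{\rm jets}(N_c+N_s+N_\perp+\tau)+3N_h .
\en
The integer $D$ has the same parity as the total number $S=\sum N_s+N_h$ of soft light-quark fields.

\subsection{Five limits}

\noindent{\it (i) threshold}: For $t\sim\mu^2$ both baryons belong to one jet, with $Q=m_B$. A color singlet needs $N_c+N_\perp\geq2$, and $\tau\geq1$. The spectator has to be removed from the soft group, so $S$ is odd. Thus $D$ is odd and at least 4, which means $D\geq5$. This is the scaling known for $B\to K^*$ \cite{BF}.

\vspace{0.2cm}\noindent{\it (ii) soft antibaryon}: The jet is the baryon, so $N_c\geq3$. The light-quark number of the soft group changes from $-1$ to $-3$, so $S$ is even and at least 2. Hence $D=6$ or $D\geq8$. The value 6 requires $N_c=3$, $N_s=2$, $\tau=1$ and $N_\perp=N_h=0$. This is the type of operator found for $\Lambda_b\to\Lambda$ in \cite{Wang}.

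Such an operator produces only left-handed baryons. Its coefficient contains no mass and no transverse vector, so it conserves $J_z$ and the chirality of each quark line. The line from the weak vertex is left-handed and already carries the full $J_z=-{1\over2}$. Each of the other two lines gives a quark of helicity $\lambda/2$ along $n$ and an antiquark of opposite helicity along $\bar n$, with total $J_z=\lambda=\pm1$. The two values of $\lambda$ must cancel, as in the helicity rule of \cite{FJ}. The baryon then has helicity $-{1\over2}$, and helicity $+{1\over2}$ needs $D\geq8$.

\vspace{0.2cm}\noindent{\it (iii) soft baryon}: Again $N_c\geq3$. The soft light-quark number now changes from $-1$ to $+3$, so $S\geq4$ and $D\geq8$.

\vspace{0.2cm}\noindent{\it (iv) intermediate mass}: Let $t\sim m_B\mu$, with both energies of order $m_B$. Integrate out the scale $m_b$ and go to the pair rest frame. There the light constituents of the $B$ have energy $\mu m_B/\sqrt t\sim\sqrt t$, so they form a third jet, and $Q=\sqrt t$. Quark number conservation requires $N_c\geq3$ and $N_s+\tau\geq3$ in each baryon jet. In the third jet it requires $N_c\geq1$ and $N_s+\tau\geq1$. Thus $D\geq14$ and $\mu^2|\A|^2\lesssim(\mu/\sqrt t)^{12}\sim(\mu/m_B)^6$.

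\vspace{0.2cm}\noindent{\it (v) large mass}: For $t\sim m_B^2$ there are two jets, with $Q=m_B$. Each contributes at least 6 to $D$. Since $S$ is odd, $D\geq13$.

\vspace{0.2cm}
The results are summarized in Table~\ref{tab:limits}.

\begin{table}[h]
\caption{Upper bounds in the five limits, given as powers of $\mu/m_B$. The last column includes the phase space of Eq.~(\ref{rate}).}\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Limit & $t$ & $E_1$ & $E_2$ & $\mu^2|\A|^2$ & $\Gamma/\Gamma_0$\\ \hline
(i) & $\mu^2$ & $m_B$ & $m_B$ & 3 & 3\\
(ii) & $m_B\mu$ & $m_B$ & $\mu$ & 4 & 4\\
(iii) & $m_B\mu$ & $\mu$ & $m_B$ & 6 & 6\\
(iv) & $m_B\mu$ & $m_B$ & $m_B$ & 6 & 5\\
(v) & $m_B^2$ & $m_B$ & $m_B$ & 11 & 9\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The whole Dalitz plot}

Let $E=\min(E_1,E_2)$. By Eq.~(\ref{Emin}) the physical region is $\mu^2m_B/E\lesssim t\lesssim m_BE$. We split it at $t=m_B\mu$ and define
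\be \label{eps}
(\ep_1,\ep_2,\ep_3)=\left\{\begin{array}{ll}
\Big(\displaystyle{E\over m_B},\ {t\over m_B\mu},\ {\mu^2m_B\over tE}\Big), &\quad t<m_B\mu,\\[12pt]
\Big(\displaystyle{E\over m_B},\ {m_B\mu\over t},\ {t\over m_BE}\Big), &\quad t>m_B\mu .
\end{array}\right.
\en
With the two choices of the slower particle this makes four sectors. In each sector the $\ep_i$ vary independently between zero and order one, and $\ep_1\ep_2\ep_3=\mu/m_B$.

Sending one $\ep_i$ to zero with the other two fixed reproduces a row of Table~\ref{tab:limits}. The limit $\ep_1\to0$ is (ii) or (iii), the limit $\ep_2\to0$ is (i) or (v), and $\ep_3\to0$ is (iv).

The sectors are chosen so that propagators are expanded in the same way throughout each one. Take $E=E_2$ and let $k$ denote a soft momentum. The virtuality of a light line in a tree graph is made of $t$, $p_1\cdot k\sim m_B\mu$, $p_2\cdot k\sim E\mu$ and $\mu^2$. Equation (\ref{eps}) fixes the order of any two of these, except $t$ and $p_2\cdot k$ when $t<m_B\mu$. But a line containing both of them also contains $p_1\cdot k$, which is larger than either. The virtuality of a heavy line is set by $m_B^2$, $m_BE$ or $m_B\mu$, and these are ordered as well. Every denominator is thus a monomial in the $\ep_i$ times a series in non-negative powers, and
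\be \label{multi}
\mu\A=\sum_{a_1,a_2,a_3}c_{a_1a_2a_3}\,\ep_1^{a_1}\ep_2^{a_2}\ep_3^{a_3}.
\en
For loop graphs, Eq.~(\ref{multi}) with coefficients polynomial in $\ln\ep_i$ is the simultaneous expansion assumed above.

Let $\hat a_i$ be the smallest value of $a_i$ in Eq.~(\ref{multi}). The coefficient of $\ep_i^{\hat a_i}$ is a function of the other two parameters that does not vanish identically. Therefore $2\hat a_i$ cannot be smaller than the exponent of $\mu^2|\A|^2$ in the limit $\ep_i\to0$. For $E=E_2$ this gives
\be
\mu^2|\A|^2&\lesssim&\ep_1^4\,\ep_2^3\,\ep_3^6={\mu^9\over m_BE_2^2\,t^3}\qquad(t<m_B\mu),\non\\
\mu^2|\A|^2&\lesssim&\ep_1^4\,\ep_2^{11}\ep_3^6={m_B\,\mu^{11}\over E_2^2\,t^5}\qquad\ (t>m_B\mu). \label{two}
\en
For $E=E_1$, the factor $\ep_1^4$ becomes $\ep_1^6$. This changes $1/E^2$ into $1/m_B^2\sim1/E_2^2$, so the right-hand sides stay the same. All four sectors are therefore covered by
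\be \label{amp}
|\A|^2\lesssim{m_B\,\mu^9\over E_2^2\,t^3\,(t+m_B\mu)^2}\,,
\en
which is Eq.~(\ref{law}). A baryon of positive helicity has $\ep_1^6$ in every sector, so it obeys Eq.~(\ref{amp}) with $E_2$ replaced by $m_B$.

\section{Radiative amplitude at order $\alpha_s^3$}

An upper bound does not by itself say where the rate lies. We now calculate the leading term for $\ep_1,\ep_3\to0$ at arbitrary $t/(m_B\mu)$. This is the forward domain
\be \label{domain}
{\mu^2\over t}+{t\over m_B^2}\ll z\ll1,\qquad z={2E_2\over m_B}\simeq{1-\cos\theta\over2}\,.
\en
Take the baryon along $n$, with $p_1^+=m_B$. The antibaryon is effectively massless, with $p^+=zm_B$, $p^-=t/m_B\ll p^+$ and $p_\perp^2=p^+p^-\gg\mu^2$. The calculation has two steps. We first find the coefficient of the $D=6$ operator of limit (ii), and then evaluate its matrix element for an energetic antibaryon. Overall phases are dropped.

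\subsection{Production of the baryon}

The $s$ quark turns into three quarks $s,q_2,q_3$ with momenta $x_ip_1$, and two antiquarks with minus momenta $r_2,r_3$. By Sec.~II\,B we may label the lines so that the quark helicities are $(-,+,-)$. Write $r=r_2+r_3$ and $\bar x_i=1-x_i$, and set $p_1^+=1$ for the moment.

At order $g^4$ one quark line exchanges a gluon with each of the other two. On the color singlet each exchange gives $-2/3$. The three-gluon graph has zero color factor.

For a line of chirality $\lambda$ and a momentum with $l_\perp=0$ we use
\be
&&\sla l=l^+u_n\bar u_n+l^-u_{\bar n}\bar u_{\bar n},\qquad \bar u_n\gamma^\alpha u_n=n^\alpha,\qquad \bar u_{\bar n}\gamma^\alpha u_{\bar n}=\bar n^\alpha,\non\\
&&\bar u_n\gamma^\alpha u_{\bar n}=e_\lambda^\alpha,\qquad \bar u_{\bar n}\gamma^\alpha u_n=e_{-\lambda}^\alpha,\qquad e_\lambda\cdot e_{\lambda'}=-2\delta_{\lambda,-\lambda'},
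\en
where $e_\pm=(0,1,\mp i,0)$. In the gauge $A^+=0$ the gluon propagator is $i(-g_\perp^{\alpha\beta}+\bar n^\alpha\bar n^\beta l^-/l^+)/l^2$, and emission from the $b$ quark is power suppressed. The weak vertex selects the $u_n$ part of the first quark propagator, which is $1/r$. If line 2 or 3 has only one vertex, that vertex is transverse.

Suppose first that both gluons leave the $s$ line. That line runs through $u_n\to u_{\bar n}\to u_n$. The first gluon must then go to the line of equal chirality, which is line 3, and the second to line 2. This graph is
\be \label{grA}
{1\over r}\cdot{2\over x_3r_3}\cdot{1\over\bar x_3}\cdot{2\over x_2r_2}\,.
\en

Suppose next that both gluons touch line $i$, where $\{i,i'\}=\{2,3\}$. The vertex on the $s$ line is now $n^\alpha$. Only the $\bar n\bar n$ part of the gluon propagator contributes, and its other vertex must also be of type $n^\alpha$. That vertex is therefore adjacent to the outgoing quark $i$. The internal quark on line $i$ has $(l^+,l^-)=(-x_{i'},-r)$, and the graph is
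\be \label{grB}
{1\over r}\cdot{4\over\bar x_1^2}\cdot\Big(-{1\over r}\Big)\cdot{2\over x_{i'}r_{i'}}\,.
\en

As a check, consider Feynman gauge. The first three factors of Eq.~(\ref{grB}) are replaced by the sum of the emissions from the $s$ and the $b$ quark,
\be
{1\over r}\cdot{-2\over\bar x_1r}\cdot{1\over\bar x_1}\;+\;{-1\over\bar x_1}\cdot{-2\over\bar x_1r}\cdot{-1\over r}\,,
\en
which has the same value. The corresponding two graphs for $\Lambda_b\to\Lambda$ are said to cancel in \cite{Wang}, whereas we find that they add. Omitting them would only change the sign of Eq.~(\ref{Kas}) below.

Restoring $p_1^+$, the amplitude relative to the Born term is
\be \label{step1}
{16g^4\over9m_B^2}\sqrt{x_1x_2x_3}\,\sqrt{r_2r_3}\;K(r_2,r_3),
\en
with $r_i\to r_i+i0$ and
\be \label{K}
K(r_2,r_3)={1\over x_2x_3\bar x_3\,r_2r_3\,r}-{2\over\bar x_1^2\,r^2}\Big({1\over x_2r_2}+{1\over x_3r_3}\Big).
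\en
The factor $\sqrt{r_2r_3}$ is the tree matrix element of the two soft quark fields. By gauge invariance these occur in the operator
\be \label{op}
\ep^{abc}\,(Y^\dagger h_v)^a\,(Y^\dagger q_2)^b\,(Y^\dagger q_3)^c ,
\en
where $h_v$ is the static $b$ field and $Y$ is a Wilson line along $n$. In general, $r_i$ is the total minus momentum leaving $Y^\dagger q_i$.

\subsection{Capture of the spectator}

The antibaryon consists of the spectator, $\bar q_2$ and $\bar q_3$, with momenta $y_1p_2$, $y_2p_2$ and $y_3p_2$. By the counting in limit (iv), only the leading-twist distribution amplitude $\phi_+(\omega)$ of the $B$ meson \cite{GN} contributes. The spectator therefore comes in with $k=\omega\bar n/2$.

Emission of a left-handed photon requires the $b$ quark to have $J_z=+{1\over2}$. The spectator then has $J_z=-{1\over2}$, which is positive helicity for motion along $\bar n$. The three antiquarks thus have helicities $(+,-,+)$. We treat them as quarks by charge conjugation.

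The spectator absorbs a gluon of momentum $l=y_1p_2-k$, with
\be
l^2=-y_1p^+\omega,\qquad l^-=p^-(y_1-w),\qquad w={\omega\over p^-}={m_B\,\omega\over t}\,.
\en
For $p_\perp$ along the $x$ axis its current is
\be
J^\alpha=\sqrt{y_1\omega}\,\big(\sqrt{p^+}\,e_+^\alpha+\sqrt{p^-}\,\bar n^\alpha\big),\qquad J\cdot p_2=0,\qquad J^-=2\sqrt{y_1\omega p^-}\,.
\en
Let $T_0,T_2,T_3$ be the color charges of the three factors in Eq.~(\ref{op}), and $T_1$ that of the spectator. In Feynman gauge the gluon has three kinds of source.

\begin{itemize}
\item The Wilson line of factor $i$ gives $-T_iJ^-/l^-$.

\item The antiquark $i=2,3$ has momentum $L=(y_1+y_i)p_2-k$ before the emission, so $L^2=-(y_1+y_i)p^+\omega$. The $p_2$ part of its propagator drops out because $J\cdot p_2=0$. Relative to the tree factor $\sqrt{y_ip^-}$, the rest gives
\be
T_i\,{\bar u(y_ip_2)\,\sla J\,u_{\bar n}\over(y_1+y_i)\,p^+\sqrt{y_ip^-}}=-T_i\,{J^-\,\delta_{i2}\over(y_1+y_2)\,p^-}\,.
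\en
Only $\bar q_2$ contributes, because its helicity is opposite to the spectator's.

\item The heavy quark gives $T_0\,v\cdot J/v\cdot l\simeq T_0J^-/l^+$, which is power suppressed.
\end{itemize}

Emission from factor 2 or 3 raises the corresponding $r_i$ by $l^-$. The antibaryon is a singlet, so $T_1\cdot T_2=T_1\cdot T_3=-2/3$. Since $T_0=-T_2-T_3$, we also have $T_1\cdot T_0=4/3$. The kernel $K$ is homogeneous of degree $-3$. The factor $\sqrt{r_2r_3}\,K$ in Eq.~(\ref{step1}) is therefore replaced by
\be \label{step2}
\sqrt{y_2y_3}\,p^-\cdot{g^2\over y_1p^+\omega}\cdot{2\over3}\,{J^-\over(p^-)^4}\,H ,
\en
where
\be \label{H}
H={K_2+K_3-2K(y_2,y_3)\over y_1-w}+{K_2\over y_1+y_2}\,,
\en
with $K_2=K(\bar y_3-w,\,y_3)$, $K_3=K(y_2,\,\bar y_2-w)$ and $w\to w-i0$. The apparent pole at $y_1=w$ cancels.

It remains to project onto hadrons. Each spin configuration of the $B$ meson has the weight
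\be
{f_B\sqrt{m_B}\over4}\,{\delta^{aa'}\over3}\int{d\omega\over\sqrt\omega}\,\phi_+(\omega).
\en
Each flavor and helicity assignment in a baryon has the weight
\be
{\ep^{abc}\over6}\int{[dx]\over\sqrt{x_1x_2x_3}}\,\Phi(x),\qquad [dx]=d^3x\;\delta(1-x_1-x_2-x_3),
\en
where $\Phi$ is its leading-twist distribution amplitude \cite{LB}. The color tensors contract to $1/18$. The spin average in the definition of $\A$ supplies a factor $\sqrt2$. The numerical factors combine to
\be
\sqrt2\cdot{1\over4}\cdot{1\over18}\cdot{16\over9}\cdot{2\over3}\cdot2={8\sqrt2\over243}\,,\non
\en
and we arrive at
\be \label{result}
\A={8\sqrt2\over243}\,{(4\pi\alpha_s)^3f_B\over z\,t^{5/2}}\int_0^\infty{d\omega\over\omega}\,\phi_+(\omega)\int[dx][dy]\sum_{q_2,q_3}\Phi_1(x)\,\Phi_2(y)\,{H\over y_1}\,.
\en
For $B^-$ decays, $\Phi_1$ refers to $s_\downarrow q_{2\uparrow}q_{3\downarrow}$ and $\Phi_2$ to $\bar u_\uparrow\bar q_{2\downarrow}\bar q_{3\uparrow}$. The integrals converge for distribution amplitudes that vanish linearly at the end points. Whatever their shapes, the angular distribution in the domain (\ref{domain}) is proportional to $(1-\cos\theta)^{-2}$.

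\subsection{Closed form}

For asymptotic distribution amplitudes, $\Phi$ is $120x_1x_2x_3\,f_N/4$ times an SU(6) coefficient. In the proton this coefficient is $1$ for $u_\uparrow u_\downarrow d_\uparrow$ and $-2$ for $u_\uparrow d_\downarrow u_\uparrow$. The squared coefficients of all ordered assignments add up to 18.

The sum over the labels of lines 2 and 3 is then $18/3$ times the matrix element of the one-body operator $s_\uparrow^\dagger u_\uparrow$. Fixing the order of the two helicities halves it. The flavor sum in Eq.~(\ref{result}) thus gives $3Cf_N^2/16$, where $C=(g_V+g_A)/2$ is formed from the SU(6) couplings of the transition $\B_2\to\B_1$. This is the parallel-helicity weight of \cite{BLZ}, which also enters the models of \cite{CHT,GH}.

With the weight $120x_1x_2x_3$, the functions $1/(x_2x_3\bar x_3)$ and $1/(\bar x_1^2x_{2,3})$ all average to 30. Hence
\be \label{Kas}
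K\ \to\ -30\,\kappa,\qquad \kappa(r_2,r_3)={1\over r_2r_3(r_2+r_3)}\,.
\en
Define $\kappa_2$ and $\kappa_3$ in the same way as $K_2$ and $K_3$. Then
\be
y_2y_3\,{\kappa_2-\kappa\over y_1-w}=-{1\over1-w}\Big({1\over\bar y_1}+{1\over\bar y_3-w}\Big),\qquad
{y_2y_3\,\kappa_2\over y_1+y_2}={y_2/\bar y_3\over(1-w)(\bar y_3-w)}\,,
\en
and the first identity also holds with $2\leftrightarrow3$. The integrals needed are
\be
\int{[dy]\over\bar y_1}=1,\qquad I=\int{[dy]\over\bar y_3-w}=1+w\ln\Big(1-{1\over w}\Big).
\en
Since $y_2/\bar y_3$ averages to $1/2$ at fixed $y_3$, the terms of $H$ add up to
\be \label{h}
h(w)={-2(1+I)+I/2\over1-w}={7+3w\ln(1-1/w)\over2(w-1)}\,.
\en
The amplitude becomes
\be \label{closed}
\A={200\sqrt2\over9}\,C\,{(4\pi\alpha_s)^3f_Bf_N^2\over z\,t^{5/2}}\int_0^\infty{d\omega\over\omega}\,\phi_+(\omega)\;h\Big({m_B\,\omega\over t}-i0\Big).
\en
The flavor factor is nonzero for every octet mode in Table~\ref{tab:flavor}.

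\begin{table}[h]
\caption{Flavor factors for $B^-\to\B_1\ov\B_2\gamma$. The last row gives the relative rates in the domain (\ref{domain}), for asymptotic distribution amplitudes and exact SU(3).}\label{tab:flavor}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $\Lambda\bar p$ & $\Sigma^0\bar p$ & $\Sigma^-\bar n$ & $\Xi^0\bar\Sigma^-$ & $\Xi^-\bar\Sigma^0$ & $\Xi^-\bar\Lambda$\\ \hline
$g_V^2$ & $3/2$ & $1/2$ & $1$ & $1$ & $1/2$ & $3/2$\\
$g_A/g_V$ & $1$ & $-1/3$ & $-1/3$ & $5/3$ & $5/3$ & $1/3$\\
$18\,C^2$ & 27 & 1 & 2 & 32 & 16 & 12\\
\end{tabular}
\end{ruledtabular}
\end{table}

The limits of Eq.~(\ref{h}) are $h(0)=-7/2$ and $h\to2/w$ at large $w$. For $t\gg m_B\mu$ the $\omega$ integral therefore tends to $-{7\over2}\int d\omega\,\phi_+/\omega$. For $t\ll m_B\mu$ it equals $(2t/m_B)\int_{t/m_B}^\infty d\omega\,\phi_+/\omega^2$ to logarithmic accuracy. Neither vanishes for positive $\phi_+$. With $f_B^2\sim\mu^3/m_B$ and $f_N\sim\mu^2$, Eq.~(\ref{closed}) saturates both lines of Eq.~(\ref{two}). For other distribution amplitudes this could fail only through an accidental zero of the convolution in Eq.~(\ref{result}), which we exclude from now on.

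\section{Threshold effect and angular correlation}

At fixed $t\gg\mu^2$, the integral of the bound (\ref{law}) is dominated by $E_2\sim E_{\rm min}$, where $\ep_3$ is of order one. The leading term in $\ep_1$ and $\ep_2$ has a coefficient that depends on $\ep_3$. Section III shows that this coefficient is nonzero at small $\ep_3$, so the integral of its squared modulus is positive. The same argument shows that the leading term in limit (i) does not vanish. The integrated bound is thus attained. The main consequences are as follows.

\begin{itemize}
\item The mass spectrum is
\be \label{spec}
{d\Gamma\over dt}\sim\Gamma_0\,{m_B\,\mu^9\over t^2\,(t+m_B\mu)^4}\,.
\en
The total rate is of order $\Gamma_0(\mu/m_B)^3$, like that of $B\to K^*\gamma$. The fraction of it above $t=T$ is
\be
{\Gamma(t>T)\over\Gamma}\sim{\mu^2\over T}\Big(1+{T\over m_B\mu}\Big)^{-4}.
\en
The peak thus keeps a hadronic width while the available phase space grows without limit.

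\item The backward hemisphere has $E_2\sim m_B$, so its share of the rate at fixed $t$ is at most of order $E_{\rm min}/m_B$. The same holds for baryons of positive helicity. If $P_L$ is the longitudinal polarization of the baryon in the $B$ rest frame, then
\be \label{asym}
1-A(t)\lesssim{\mu^2\over t}+{t\over m_B^2}\,,\qquad 1+P_L(t)\lesssim{\mu^2\over t}+{t\over m_B^2}\,.
\en
The signs agree with earlier expectations \cite{CY06,Suzuki03}. Equation (\ref{asym}) shows that both effects become maximal for $\mu^2\ll t\ll m_B^2$, and bounds the deviation.

\item The suppression of the tail is specific to baryons. For $\ov B\to\bar K\pi\gamma$ with a soft pion, Eq.~(\ref{count}) allows $D=5$. That configuration is of the same order as the resonance region, in agreement with \cite{GP}. An energetic baryon has to pick up two soft quarks instead of one, which raises $D$ from 5 to 6. This single unit is responsible for the $1/t^2$ fall in Eq.~(\ref{spec}).

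\item The $\Lambda_b$ pole of \cite{Cheng,CY02} appears in the matrix element of the operator (\ref{op}), at the unphysical energy $E_2\simeq m_B-m_{\Lambda_b}$. It belongs to limit (ii), which supplies only a fraction of order $\mu/m_B$ of the rate. It cannot dominate the decay in the heavy quark limit.

\item Form factors that depend on $t$ alone give an angular distribution that is a non-negative polynomial of fixed degree in $\cos\theta$. The asymmetry of such a polynomial is bounded away from one. The $1/t^3$ ansatz is therefore incompatible with Eq.~(\ref{asym}), for any choice of its constants.

\item The bound (\ref{amp}) used only a local heavy-to-light current and a large recoil. It also applies at large recoil to $B^-\to p\bar p\,\ell\bar\nu$, to $B^-\to\Lambda\bar p\,\nu\bar\nu$, and to the factorizable transition amplitudes of charmless $\ov B\to\B_1\ov\B_2M$ decays. Current-induced amplitudes are not covered, so the negative asymmetry seen in $\ov B^0\to\Lambda\bar p\pi^+$ \cite{Belle07} is not explained here.
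\end{itemize}

At the physical $b$ mass the threshold $(m_\Lambda+m_p)^2=4.2~{\rm GeV}^2$ is already comparable to $m_B\mu$, and the domain (\ref{domain}) is not open. Equation (\ref{closed}) should not be used for the branching ratio. With $\alpha_s=0.4$, $f_B=0.19$ GeV and $f_N=5\times10^{-3}~{\rm GeV}^2$, a rough extrapolation to the peak gives $|\A|\sim10^{-2}~{\rm GeV}^{-1}$, whereas the data require about $1~{\rm GeV}^{-1}$. The formally leading term is also numerically small in $\Lambda_b\to\Lambda$ \cite{Wang}.

The angular shape extrapolates better. If the factor $1/E_2^2$ in Eq.~(\ref{law}) is taken literally, Eq.~(\ref{E2}) gives
\be
A(t)={p^*\over E_2^*}\,{m_B^2-t\over m_B^2+t}\,.
\en
This equals 0.16, 0.27 and 0.36 at $\Lambda\bar p$ masses of 2.1, 2.2 and 2.4 GeV, in line with Eq.~(\ref{data}). The comparison has no free parameter, but it lies outside the range of the derivation and is only an illustration.

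\section{Conclusion}

Within the expansion by regions, the threshold peak of radiative baryonic $B$ decays follows from the heavy quark limit of QCD without a hadronic model. The scaling law (\ref{law}) governs both the mass spectrum and the angular distribution, which the pole model attributes to two different poles. The spectrum falls first as $1/t^2$ and then as $1/t^6$. In the tail, the angular asymmetry and the baryon polarization become maximal. The amplitude (\ref{result}), with the closed form (\ref{closed}), shows that the forward powers cannot be improved. The height and detailed shape of the peak remain nonperturbative.

\end{document}
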